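\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\eps}{\varepsilon}

\title{Block Stretching and Arrangements of Smallest Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

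\begin{abstract}
Every cluster of Pl\"ucker coordinates on $\Gr(k,n)$ is the set of smallest minors of some point of the positive Grassmannian. Farber and Postnikov \cite{FP} conjectured that no point has more than $k(n-k)+1$ smallest minors, and that only clusters attain this number. We disprove both statements, and we show that no polynomial bound holds. We also settle their conjecture on pairs of smallest minors, which is true in one direction and false in the other. The method deforms blocks of columns, and we use the \emph{stretching} of Le--Y{\i}ld{\i}r{\i}m \cite{LY} to pass between Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

The positive Grassmannian $\Gr^+(k,n)$ is closely tied to the cluster structure found by Scott \cite{Sc}. The clusters made of Pl\"ucker coordinates are the maximal \emph{weakly separated} collections of Leclerc--Zelevinsky \cite{LZ}, and each has $k(n-k)+1$ elements \cite{DKK,OPS}.

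One way to see these collections on $\Gr^+(k,n)$ is to compare the sizes of the minors. Farber--Postnikov \cite{FP} asked which sets of minors can be equal to each other and smaller than all the rest. They showed that every weakly separated collection occurs, that nothing else occurs for $k\le 3$, and that other sets do occur in $\Gr^+(4,8)$ and $\Gr^+(5,10)$. They made two conjectures. The first says that the clusters are still exactly the largest such sets. The second lists the pairs of minors that can be smallest together, and they proved it for $k\le5$. Related questions are studied in \cite{FG,FM}, but we know of no later progress on either conjecture.

A useful tool comes from the work of Le--Y{\i}ld{\i}r{\i}m \cite{LY} on rank $2$ cluster variables. They pass between Grassmannians by \emph{stretching}, that is, by inserting a column that is always used or never used. This reduces their problem to primitive webs. They then regard a primitive web as a function of a few wedge products of consecutive columns. We also use stretching to pass between Grassmannians, and our main tool involves similar wedge products. We can deform a block of consecutive columns while keeping its wedge product, so that every minor that uses only part of the block becomes large. After that, the sizes of the blocks decide which minors can compete for the minimum.

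In this paper, we use this to settle both conjectures. For pairs, we prove that every pair on the conjectured list occurs, and we give infinitely many pairs that occur but are not on the list. For the first conjecture, we construct points of $\Gr^+(k,2k)$, for all large $k$, with at least
\[
k^{\frac1{13}\sqrt{\log_2 k}}
\]
smallest minors. The conjectured maximum is $k^2+1$. These points satisfy far more equalities than there are parameters, so the equalities must have a common cause. We find one in Vandermonde matrices, where the logarithm of a minor is a sum of pairwise interactions. We build several families of columns whose mutual interactions cancel exactly, so that choices in different families can be made independently.

The paper is arranged as follows. Section~\ref{sec:arr} recalls the conjectures and states our main result (Theorem~\ref{main}). Section~\ref{sec:stretch} introduces block stretching, and Section~\ref{sec:pairs} applies it to pairs. In Section~\ref{sec:energy}, we reduce the main result to minimizing an energy. Section~\ref{sec:orth} solves the cancellation problem for formal Taylor coefficients. In Section~\ref{sec:final}, we deform the formal solution to an exact one and finish the proofs.

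\section{Arrangements of Smallest Minors}\label{sec:arr}

Let $0<k<n$ and $[n]=\{1,\dots,n\}$. For a real $k\times n$ matrix $A$ and a $k$-subset $I\subset[n]$, let $\Delta_I(A)$ be the minor on the columns in $I$. We call $A$ \emph{positive} if all the $\Delta_I(A)$ are positive. The row spans of the positive matrices form $\Gr^+(k,n)$.

\begin{definition}
A collection $\cS$ of $k$-subsets of $[n]$ is an \emph{arrangement of smallest minors} in $\Gr^+(k,n)$ if, for some positive matrix $A$, it is exactly the set of $I$ at which $\Delta_I(A)$ is minimal.
\end{definition}

We will use two standard symmetries. The map $(v_1,\dots,v_n)\mapsto(v_2,\dots,v_n,(-1)^{k-1}v_1)$ on columns preserves positivity and rotates the indices. The duality $\Gr^+(k,n)\simeq\Gr^+(n-k,n)$ replaces each index set by its complement. So rotations and complements of arrangements of smallest minors are again such arrangements.

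Let $I\ne J$ be $k$-subsets. Read the elements of $(I\setminus J)\cup(J\setminus I)$ in cyclic order. They fall into $2r$ maximal \emph{runs}, lying alternately in $I$ and in $J$. Write $\alpha_1,\beta_1,\dots,\alpha_r,\beta_r$ for the lengths of the runs, so that $\sum\alpha_i=\sum\beta_i=|I\setminus J|$. The pair is then called \emph{$r$-interlaced}. A collection is \emph{weakly separated} if any two distinct members are $1$-interlaced.

\begin{example}\label{ex:48}
The pair $I=\{1,4,5,6\}$, $J=\{2,3,7,8\}$ is $2$-interlaced, with run lengths $1,2,3,2$.
\end{example}

\begin{conjecture}[{\cite[Conjecture 5.7]{FP}}]\label{conj:size}
An arrangement of smallest minors in $\Gr^+(k,n)$ has at most $k(n-k)+1$ elements. If it has exactly that many, then it is weakly separated.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 10.10]{FP}}]\label{conj:pairs}
Two distinct $k$-subsets belong to a common arrangement of smallest minors if and only if they are $1$-interlaced, or they are $2$-interlaced with $\alpha_i\neq\beta_j$ for all $i,j$.
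\end{conjecture}

For $2$-interlaced pairs, the condition $\alpha_i\ne\beta_j$ is necessary by Skandera's inequalities \cite{Sk}. The rest of Conjecture~\ref{conj:pairs} is decided in Section~\ref{sec:pairs}. Our main result concerns Conjecture~\ref{conj:size}.

\begin{theorem}\label{main}
Let $m\geq2$ and $G=4m^2$. Let $q\ge G2^G$ be an integer, and put $k=Gq+2^G-1$. Then $\Gr^+(k,qk)$ has an arrangement of smallest minors with exactly $q^m$ elements. This arrangement is not weakly separated.
\end{theorem}

For fixed $m$ and $n=qk$, the number $k(n-k)$ grows like $q^3$. So the theorem contradicts Conjecture~\ref{conj:size} once $m\ge4$. The proof occupies Sections~\ref{sec:energy}--\ref{sec:final}.

\section{Stretching Columns and Blocks}\label{sec:stretch}

We first recall the operations of \cite[Section 5]{LY}. Let $s_i:[n]\to[n+1]$ be the increasing map that misses $i$. For $I\subset[n]$, put
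\[
U_i(I)=s_i(I),\qquad D_i(I)=s_i(I)\cup\{i\}.
\]
We apply these maps to a collection member by member. They do not change the run lengths of any pair.

\begin{lemma}\label{stretch}
If $\cS$ is an arrangement of smallest minors in $\Gr^+(k,n)$, then so are $U_i(\cS)$ in $\Gr^+(k,n+1)$ and $D_i(\cS)$ in $\Gr^+(k+1,n+1)$.
\end{lemma}

\begin{proof}
Complementation exchanges $U_i$ and $D_i$, so we only treat $U_i$. By rotation we may take $i=n+1$. Let $(v_1,\dots,v_n)$ realize $\cS$, and put $v_{n+1}=\sum_{j=0}^{k-1}(-\eta)^jv_{n-j}$. Let $J\subset[n]$ have $k-1$ elements, and let $j\geq 0$ be least with $n-j\notin J$. Then
\[
\Delta_{J\cup\{n+1\}}=\eta^j\Delta_{J\cup\{n-j\}}+O(\eta^{j+1}).
\]
So the enlarged matrix is positive for small $\eta>0$. Now multiply $v_{n+1}$ by a large number. The new minors become large and the old ones are unchanged.
\end{proof}

Thus stretching adds a column on which all smallest minors agree. The next operation forces each smallest minor to treat several columns in the same way.

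\begin{definition}
Partition $[n]$ into intervals $B_1,\dots,B_l$, called \emph{blocks}. A $k$-subset is \emph{whole} if it is a union of blocks.
\end{definition}

\begin{lemma}[Block stretching]\label{block}
Suppose that whole $k$-subsets exist. Let $A$ be positive and let $\lambda_1,\dots,\lambda_l>0$. Then the whole $k$-subsets that minimize
\[
\Delta_I(A)\prod_{B_j\subset I}\lambda_j
\]
among all whole $k$-subsets form an arrangement of smallest minors.
\end{lemma}

\begin{proof}
After rescaling one column in each block, we may assume that all $\lambda_j=1$. For each $j$, choose a square matrix $h_j$ of size $|B_j|$ with determinant $1$ and with all minors positive. A multiple of the matrix with entries $2^{st}$ will do.

For $0<d<|B_j|$, the matrix $\Lambda^dh_j$ has positive entries, determinant $1$ and size at least $2$. Its Perron eigenvalue is strictly larger than the absolute values of its other eigenvalues, so it exceeds $1$. Hence every $d\times d$ minor of $h_j^M$ is positive and tends to infinity with $M$.

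Put $A_M=A\cdot\operatorname{diag}(h_1^M,\dots,h_l^M)$. By the Cauchy--Binet formula,
\[
\Delta_I(A_M)=\sum_K\Delta_K(A)\prod_{j}\det\big(h_j^M\big)_{K\cap B_j,\,I\cap B_j},
\]
where $K$ runs over the sets with $|K\cap B_j|=|I\cap B_j|$ for all $j$. Every term is positive, so $A_M$ is positive. If $I$ is whole, the only term is $\Delta_I(A)$. If $I$ is not whole, the term $K=I$ tends to infinity. Take $M$ large.
\end{proof}

\section{Pairs of Smallest Minors}\label{sec:pairs}

\begin{theorem}\label{pairs}
Let $I\neq J$ be $k$-subsets of $[n]$. Suppose that only two subcollections of their $2r$ runs have total length $|I\setminus J|$, namely the runs in $I$ and the runs in $J$. Then $\{I,J\}$ is an arrangement of smallest minors.
\end{theorem}

\begin{proof}
Every pair is obtained by stretching from a pair of complementary sets with the same run lengths. By Lemma~\ref{stretch} and rotation, we may therefore assume that $J=[n]\setminus I$ and that the runs are intervals of $[n]$. Take the runs as blocks. The only whole $k$-subsets are $I$ and $J$. Choose any positive matrix $A$. Give weight $\Delta_J(A)/\Delta_I(A)$ to one block of $I$ and weight $1$ to all other blocks, and apply Lemma~\ref{block}.
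\end{proof}

\begin{corollary}
The ``if'' part of Conjecture~\ref{conj:pairs} holds for all $k$ and $n$. The ``only if'' part is false: for every $r\ge3$, some $r$-interlaced pair is an arrangement of smallest minors in $\Gr^+(r^2,2r^2)$.
\end{corollary}

\begin{proof}
For $r=1$, the hypothesis of Theorem~\ref{pairs} is automatic. For $r=2$, one run is too short and three runs are too long. Moreover, $\alpha_i+\beta_j=\alpha_1+\alpha_2$ means that $\beta_j=\alpha_{3-i}$. So the hypothesis says exactly that $\alpha_i\ne\beta_j$ for all $i,j$.

For $r\geq3$, take
\[
\alpha_1=\dots=\alpha_{r-1}=1,\qquad \alpha_r=r^2-r+1,\qquad \beta_1=\dots=\beta_r=r.
\]
Consider a subcollection of total length $r^2$. If it contains the long run, then the remaining length is $r-1$, so it consists of the runs in $I$. Otherwise its length is $x+ry$ with $0\le x\le r-1$. This forces $x=0$ and $y=r$, so it consists of the runs in $J$.
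\end{proof}

\begin{example}
Theorem~\ref{pairs} applies to the pair in Example~\ref{ex:48}. In $\Gr^+(9,18)$, it applies to the $3$-interlaced pair
\[
I=\{1,5,9,10,11,12,13,14,15\},\qquad J=\{2,3,4,6,7,8,16,17,18\}.
\]
\end{example}

\section{Minors and Energy}\label{sec:energy}

From now on, $m,G,q,k$ are as in Theorem~\ref{main}, and $p=4m$. The elements of $\cG=[m]\times[p]$ are called \emph{sites}. There are $G$ of them. The $a$-th \emph{family} is $\cG_a=\{a\}\times[p]$, and we write $g\sim h$ if two sites are in the same family.

Assign to the sites $g$ the numbers $c_g=q+2^0,\ q+2^1,\ \dots,\ q+2^{G-1}$, in any order. Their sum is $k$.

\begin{lemma}\label{sizes}
If $n_g\geq0$ are integers with $\sum_g n_gc_g=k$, then $n_g=1$ for all $g$.
\end{lemma}

\begin{proof}
Put $N=\sum n_g$. Then
\[
(G-N)q=\sum_g n_g(c_g-q)-(2^G-1).
\]
If $N>G$, the left side is at most $-q$, while the right side is at least $1-2^G>-q$. If $N<G$, the left side is at least $q$, while the right side is less than $G2^{G-1}<q$. So $N=G$, and $2^G-1$ is written as a sum of $G$ powers of two. Repeatedly merging two equal powers lowers the number of terms and ends at the binary expansion, which has $G$ terms. So no merging is possible, and the sum is the binary expansion.
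\end{proof}

\begin{definition}
A \emph{configuration} consists of a real number $X_g$ for each site $g$, and a set $B_{g,s}$ of $c_g$ real numbers for each $g\in\cG$ and $s\in[q]$. We require that the sets $B_{g,s}$ lie in pairwise disjoint intervals. We also require that the sets $\{X_g\}\cup\bigcup_sB_{g,s}$, for $g\in\cG$, lie in pairwise disjoint intervals.
\end{definition}

For distributions $\mu,\nu$ on $\R$ with disjoint compact supports, let $\langle\mu,\nu\rangle$ be the result of applying $\mu$ in $x$ and $\nu$ in $y$ to $\log|x-y|$. This pairing is symmetric and bilinear. Given a configuration, put
\[
\nu_{g,s}=\sum_{x\in B_{g,s}}\delta_x-c_g\delta_{X_g},\qquad \nu^a_s=\sum_{g\in\cG_a}\nu_{g,s}.
\]
A \emph{state} is a map $\sigma:\cG\to[q]$. It is \emph{aligned} if it is constant on each family. There are $q^m$ aligned states. The \emph{energy} of a state is
\begin{equation}\label{energy}
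E(\sigma)=\sum_{\{g,h\}}\langle\nu_{g,\sigma(g)},\nu_{h,\sigma(h)}\rangle-\frac12\sum_g\ \sum_{h\sim g,\ h\ne g}\langle\nu_{g,\sigma(g)},\nu_{h,\sigma(g)}\rangle.
\end{equation}
Here and below, $\{g,h\}$ runs over unordered pairs of distinct sites.

List the $n=qk$ points of the sets $B_{g,s}$ as $x_1<\dots<x_n$. Each $B_{g,s}$ then becomes an interval of $[n]$, and we take these intervals as blocks. For a state $\sigma$, let $I(\sigma)$ be the union of the blocks $B_{g,\sigma(g)}$.

\begin{proposition}\label{reduce}
For any configuration, the sets $I(\sigma)$ with $E(\sigma)$ minimal form an arrangement of smallest minors in $\Gr^+(k,qk)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{sizes}, the whole $k$-subsets are exactly the $I(\sigma)$. Let $A$ be the Vandermonde matrix with columns $(1,x_i,\dots,x_i^{k-1})^T$. It is positive, and
\[
\log\Delta_I(A)=\sum_{i,j\in I,\ i<j}\log|x_i-x_j|.
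\]
For $g\ne h$, the pairs in $B_{g,s}\times B_{h,t}$ contribute
\[
\langle\nu_{g,s}+c_g\delta_{X_g},\ \nu_{h,t}+c_h\delta_{X_h}\rangle.
\]
This is $\langle\nu_{g,s},\nu_{h,t}\rangle$ plus a function of $s$ plus a function of $t$. The pairs inside one block depend on that block alone, and so does each term of the second sum in \eqref{energy}. Therefore
\[
E(\sigma)=\log\Delta_{I(\sigma)}(A)+\sum_gf_g(\sigma(g))
\]
for suitable functions $f_g$. Apply Lemma~\ref{block} with weight $\exp f_g(s)$ on $B_{g,s}$.
\end{proof}

If $\sigma$ is aligned, with value $s_a$ on $\cG_a$, then the terms of \eqref{energy} inside each family cancel. Thus
\begin{equation}\label{aligned}
E(\sigma)=\sum_{a<b}\langle\nu^a_{s_a},\nu^b_{s_b}\rangle.
\end{equation}
So we want a configuration in which different families are orthogonal, and in which every state that is not aligned has positive energy.

\section{Orthogonal Families}\label{sec:orth}

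We will take each $B_{g,s}$ very close to $X_g$. In this section, we construct the Taylor coefficients of the desired $\nu^a_s$. We begin with two lemmas. The first is a classical argument from total positivity; see \cite{Ka}.

\begin{lemma}\label{nondeg}
Let $x_1,\dots,x_l$ be distinct points of an interval, and let $y_1,\dots,y_l$ be distinct points of a disjoint interval. Let $e\geq1$. The $le\times le$ matrix whose entries are the derivatives
\[
\partial_x^i\partial_y^j(x-y)^{-2}\Big|_{(x_\alpha,y_\beta)},\qquad 0\le i,j<e,
\]
with rows indexed by $(\alpha,i)$ and columns by $(\beta,j)$, is invertible.
\end{lemma}

\begin{proof}
We may assume that the $x_\alpha$ lie to the left of the $y_\beta$. For $x<y$ we have $(x-y)^{-2}=\int_0^\infty t\exp(tx-ty)\,dt$. So the entries are $\int_0^\infty t\,\phi_{\alpha,i}(t)\psi_{\beta,j}(t)\,dt$, where
\[
\phi_{\alpha,i}(t)=t^i\exp(tx_\alpha),\qquad \psi_{\beta,j}(t)=(-t)^j\exp(-ty_\beta).
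\]
Put $d=le$. By Andr\'eief's identity, the determinant equals
\[
\int_{0<t_1<\dots<t_d}t_1\cdots t_d\ \det\big(\phi_{\alpha,i}(t_u)\big)\det\big(\psi_{\beta,j}(t_u)\big)\,dt_1\cdots dt_d.
\]
By Rolle's theorem, a nontrivial combination of the $\phi_{\alpha,i}$ has at most $d-1$ real zeros, and the same holds for the $\psi_{\beta,j}$. So the integrand never vanishes. The domain is connected, so the integral is nonzero.
\end{proof}

The second lemma will make the aligned states stable. It is in the spirit of the identities for zeros of polynomials in \cite{ABCOP}. Put $P(x)=\prod_{i=1}^p(x-i)$, and let $\cP$ be the space of real polynomials of degree less than $p$.

\begin{lemma}\label{stable}
If $y\in\R^p$ is not constant, then
\[
Q(y):=-\sum_{i<j}\frac{(y_i-y_j)^2}{P'(i)P'(j)(i-j)^2}>0.
\]
\end{lemma}

\begin{proof}
Let $R\in\cP$ satisfy $R(i)=y_i$, and put $H(x,z)=(R(x)-R(z))/(x-z)$. The polynomial $H^2$ has total degree at most $2p-4$. So each of its monomials has degree at most $p-2$ in one of the variables. By Lagrange interpolation, $\sum_i i^d/P'(i)=0$ for $0\le d\le p-2$. Hence
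\[
\sum_{i,j=1}^p\frac{H(i,j)^2}{P'(i)P'(j)}=0.
\]
The terms with $i\ne j$ add up to $-2Q(y)$, and $H(i,i)=R'(i)$. Thus
\[
Q(y)=\frac12\sum_i\frac{R'(i)^2}{P'(i)^2}.
\]
This is positive, because $R'$ is a nonzero polynomial of degree less than $p$.
\end{proof}

We will also use the following observation twice.

\begin{quote}
$(*)$ Let $V$ and $V'$ be $d$-dimensional spaces with a nondegenerate pairing. If $Z\subset V$ and $Z'\subset V'$ have codimensions adding up to less than $d$, then the pairing is nonzero on $Z\times Z'$.
\end{quote}

The centres will be $X_{(a,i)}=a+\theta i$, for a small $\theta$ with $0<\theta<1/p$. Let $\partial_{g,j}$ be the distribution $\varphi\mapsto\varphi^{(j)}(X_g)/j!$, and put
\[
\cD^a_e=\operatorname{span}\{\partial_{g,j}: g\in\cG_a,\ 1\le j\le e\}.
\]
This space has dimension $pe$. Since $\partial_x\partial_y\log|x-y|=(x-y)^{-2}$, Lemma~\ref{nondeg} shows that the pairing between $\cD^a_e$ and $\cD^b_e$ is nondegenerate for $a\ne b$.

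\begin{proposition}\label{first}
There are $\theta$ and nonzero real numbers $v_g$ such that the elements $w^a_1=\sum_{g\in\cG_a}v_g\partial_{g,1}$ have the following properties.
\begin{enumerate}[(i)]
\item $\langle w^a_1,w^b_1\rangle=0$ for $a\ne b$.
\item For each $a$, the functionals $\langle w_1^b,\cdot\rangle$ with $b\ne a$ are linearly independent on $\cD^a_1$.
\item If $\sigma$ is not aligned and $y_g=2^{\sigma(g)}$, then
\[
L(\sigma):=\sum_{\{g,h\},\ g\not\sim h}\frac{v_gv_h\,y_gy_h}{(X_g-X_h)^2}-\frac12\sum_{\{g,h\},\ g\sim h}\frac{v_gv_h\,(y_g-y_h)^2}{(X_g-X_h)^2}>0.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the divided difference
\[
\delta_a^\theta f=\theta^{1-p}\sum_{i=1}^p\frac{f(a+\theta i)}{P'(i)}.
\]
It extends continuously to $\theta=0$ by $\delta^0_af=f^{(p-1)}(a)/(p-1)!$. For $a\ne b$ and $R,S\in\cP$, let $\Omega_{ab}^\theta(R,S)$ be the result of applying $\delta^\theta_a$ in $x$ and $\delta^\theta_b$ in $y$ to $R(x)S(y)/(x-y)^2$. These bilinear forms are continuous in $\theta\ge0$, and $\Omega^\theta_{ab}(R,S)=\Omega^\theta_{ba}(S,R)$. As $R$ runs over $\cP$, the functional $f\mapsto\delta_a^0(Rf)$ runs bijectively over the span of the derivatives of order less than $p$ at $a$. So $\Omega^0_{ab}$ is nondegenerate by Lemma~\ref{nondeg}.

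Write $\ev_a(R)=R(a)$. We choose $R_1,\dots,R_m\in\cP$ one after another, so that at each stage the chosen polynomials satisfy:
\begin{enumerate}
\item $R_b(b)=1$, and $\Omega^0_{ab}(R_a,R_b)=0$ for $a<b$;
\item for each $a\in[m]$, the functionals $\ev_a$ and $\Omega_{ab}^0(\cdot,R_b)$ with $b\ne a$ are linearly independent.
\end{enumerate}
Suppose that $R_1,\dots,R_{b-1}$ are chosen. By (2), the conditions (1) on $R_b$ are independent linear equations. They define a nonempty affine space whose direction $Z$ has codimension at most $m$. For $a\ne b$, let $Z'_a$ be the common kernel of the functionals already listed in (2). It also has codimension at most $m$. Since $2m<p$, observation $(*)$ shows that the form $\Omega^0_{ab}$ is nonzero on $Z_a'\times Z$. So the solutions $R_b$ for which $\Omega_{ab}^0(\cdot,R_b)$ vanishes on $Z'_a$ lie in a proper affine subspace. Choosing $R_b$ outside these $m-1$ subspaces preserves (2).

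The equations solved at each step were independent. Hence, for small $\theta>0$, we can solve (1) successively with $\Omega^\theta$ in place of $\Omega^0$, by polynomials $R_b^\theta$ that tend to $R_b$. Condition (2) is open, so it persists. Put
\[
v_{(a,i)}=\frac{R_a^\theta(a+\theta i)}{P'(i)}.
\]
For $\theta>0$, the map $R\mapsto\sum_iR(a+\theta i)P'(i)^{-1}\partial_{(a,i),1}$ identifies $\cP$ with $\cD_1^a$. Under these identifications, our pairing is $\theta^{2p-2}\Omega^\theta_{ab}$. This proves (i) and (ii).

As $\theta\to0$ we have $v_{(a,i)}\to1/P'(i)\neq0$. The first sum in $L(\sigma)$ stays bounded, so
\[
\theta^2L(\sigma)\longrightarrow\frac12\sum_aQ\big(y_{(a,1)},\dots,y_{(a,p)}\big).
\]
If $\sigma$ is not aligned, the limit is positive by Lemma~\ref{stable}. There are finitely many states, so (iii) holds for small $\theta$.
\end{proof}

Fix $\theta$ and the $v_g$ from now on. Order the pairs $(e,a)\in[q]\times[m]$ lexicographically, and put $e^-=\max(e-1,1)$. The next statement extends the orthogonality to higher orders, with no restriction on the leading coefficients.

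\begin{proposition}\label{higher}
Let $\mu_{g,e}$ be arbitrary real numbers, for $g\in\cG$ and $2\le e\le q$. There are elements $w^a_e\in\cD^a_e$, for $2\le e\le q$, which together with the $w_1^a$ satisfy the following.
\begin{enumerate}[(i)]
\item For $e\ge2$ and $g\in\cG_a$, the coefficient of $\partial_{g,e}$ in $w^a_e$ is $\mu_{g,e}$.
\item $\langle w^a_e,w^b_f\rangle=0$ whenever $a\ne b$.
\item For each $(e,a)$, the functionals $\langle w^b_f,\cdot\rangle$ with $b\ne a$ and $(f,b)<(e,a)$ are linearly independent on $\cD^a_{e^-}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We choose the elements in order. Besides (i) and (ii), we require this of each $w^b_f$:
\begin{quote}
(N) For every $a\ne b$, the restriction of $\langle w_f^b,\cdot\rangle$ to $\cD^a_{f^-}$ is not in the span of the restrictions of the functionals given by the earlier elements from families other than $a$.
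\end{quote}
For $f=1$, this holds by Proposition~\ref{first}(ii).

If (N) holds for all elements before $(e,a)$, then (iii) holds at $(e,a)$. Indeed, suppose that there is a nontrivial relation on $\cD^a_{e^-}$, and let $w^b_f$ be the last element occurring in it. Then $f\le e$, and restricting the relation to $\cD^a_{f^-}$ contradicts (N).

Now let $f\ge2$, and suppose that all elements before $(f,b)$ are chosen. We look for
\[
w^b_f=\sum_{g\in\cG_b}\mu_{g,f}\,\partial_{g,f}+u,\qquad u\in\cD^b_{f-1}.
\]
Orthogonality to the earlier elements from other families imposes at most $(m-1)f$ linear equations on $u$. They are independent by (iii) at $(f,b)$. So the solutions form a nonempty affine space, whose direction $Z\subset\cD^b_{f-1}$ has codimension at most $(m-1)f$.

For $a\ne b$, let $Z'_a\subset\cD^a_{f-1}$ be the subspace orthogonal to the earlier elements from families other than $a$. It too has codimension at most $(m-1)f$. Since $f\le2(f-1)$, we have
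\[
2(m-1)f<4m(f-1)=\dim\cD^a_{f-1}.
\]
By $(*)$, the pairing is nonzero on $Z\times Z'_a$. Hence the solutions for which $w^b_f$ is orthogonal to $Z'_a$ lie in a proper affine subspace. Any solution outside these $m-1$ subspaces satisfies (N).
\end{proof}

\section{Deformation and Main Result}\label{sec:final}

We now realize the formal solution by actual points. The orthogonality must hold exactly, so it is not enough to match finitely many Taylor coefficients. Property (iii) of Proposition~\ref{higher} lets us absorb the remainders.

\begin{proposition}\label{deform}
For all small $\eps>0$, there is a configuration with centres $X_g$ such that
\begin{enumerate}[(i)]
\item $\langle\nu_s^a,\nu^b_t\rangle=0$ for all $a\ne b$ and all $s,t\in[q]$;
\item $\eps^{-2}\langle\nu_{g,s},\nu_{h,t}\rangle\to 2^{s+t}v_gv_h/(X_g-X_h)^2$ as $\eps\to0$, for all $g\ne h$ and all $s,t\in[q]$.
\end{enumerate}
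\end{proposition}

\begin{proof}
\emph{The points.} For each site $g$, choose distinct numbers $\bar z_{g,1},\dots,\bar z_{g,c_g}$ with sum $v_g$, lying strictly between $\frac34v_g/c_g$ and $\frac54v_g/c_g$. Put $\mu_{g,e}=\sum_i\bar z_{g,i}^{\,e}$ for $e\in[q]$, so that $\mu_{g,1}=v_g$. Let $\bar w=(\bar w^a_e)$ be the elements given by Propositions~\ref{first} and~\ref{higher} for these numbers.

Since $c_g\geq q$ and the $\bar z_{g,i}$ are distinct, the map
\[
\R^{c_g}\to\R^q,\qquad z\mapsto\Big(\sum_iz_i^{\,j}\Big)_{j\in[q]}
\]
is a submersion at $\bar z_g$. Indeed, its Jacobian is a Vandermonde matrix up to rescaling rows. Fix a smooth local section $\zeta_g$ of this map that takes $(\mu_{g,j})_j$ to $\bar z_g$.

Let $w=(w^a_e)$ vary near $\bar w$ in $\prod_{a,e}\cD^a_e$, and let $\eps$ vary near $0$. For $g\in\cG_a$, write $w_e[g,j]$ for the coefficient of $\partial_{g,j}$ in $w^a_e$. Define
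\[
z_{g,s}=\zeta_g\bigg(\Big(\sum_{e=j}^q(2^s\eps)^{e-j}\,w_e[g,j]\Big)_{j\in[q]}\bigg),\qquad
B_{g,s}=\{X_g+2^s\eps\,z_{g,s,i}: 1\le i\le c_g\}.
\]
The vector $z_{g,s}$ is a smooth function of $(\eps,w)$, and it equals $\bar z_g$ at $(0,\bar w)$. The intervals $2^s(\frac34,\frac54)$ are pairwise disjoint. So we obtain a configuration whenever $\eps>0$ is small and $w$ is close to $\bar w$.

\emph{The equations.} By construction, for $j\in[q]$,
\[
\sum_{x\in B_{g,s}}(x-X_g)^j=\sum_{e=j}^q(2^s\eps)^e\,w_e[g,j].
\]
Taylor's formula therefore gives
\begin{equation}\label{taylor}
\nu^a_s=\sum_{e=1}^q(2^s\eps)^e\,w^a_e+\eps^{q+1}\rho^a_s,
\end{equation}
where
\[
\rho_s^a(\varphi)=\sum_{g\in\cG_a}\sum_{i=1}^{c_g}\frac{(2^sz_{g,s,i})^{q+1}}{q!}\int_0^1(1-\tau)^q\,\varphi^{(q+1)}\big(X_g+\tau2^s\eps z_{g,s,i}\big)\,d\tau.
\]
The matrix $(2^{se})_{s,e\in[q]}$ is invertible. Let $(T_{es})$ be its inverse, and put
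\[
\omega_e^a=w^a_e+\eps^{q+1-e}\sum_sT_{es}\,\rho^a_s.
\]
Then \eqref{taylor} reads $\nu^a_s=\sum_e(2^s\eps)^e\omega_e^a$. So (i) will follow from the equations
\begin{equation}\label{system}
\langle\omega^a_e,\omega^b_f\rangle=0\qquad\text{for } a\ne b,\ (f,b)<(e,a).
\end{equation}

\emph{Solving the equations.} The kernel $\log|x-y|$ is smooth near $(X_g,X_h)$ for $g\ne h$. So the left sides of \eqref{system} are smooth functions of $(\eps,w)$ near $(0,\bar w)$. At $\eps=0$ they equal $\langle w^a_e,w^b_f\rangle$, and these vanish at $\bar w$.

Group the equations according to $(e,a)$. At $\eps=0$, the group $(e,a)$ involves only $w^a_e$ and earlier variables. Its derivative with respect to $w^a_e$ at $\bar w$ consists of the functionals $\langle\bar w^b_f,\cdot\rangle$, which are independent by Proposition~\ref{higher}(iii). Thus the derivative of the system with respect to $w$ is block triangular with surjective diagonal blocks, and so it is surjective. By the implicit function theorem, \eqref{system} has a solution $w(\eps)$ for all small $\eps$, with $w(\eps)\to\bar w$. This proves (i).

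Along this solution, $\sum_iz_{g,s,i}\to v_g$. Hence $\eps^{-1}\nu_{g,s}\to2^sv_g\,\partial_{g,1}$, with an error controlled by second derivatives of the test function near $X_g$. Since $\langle\partial_{g,1},\partial_{h,1}\rangle=(X_g-X_h)^{-2}$, this gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the configuration of Proposition~\ref{deform}. By \eqref{aligned} and part (i), every aligned state has energy exactly $0$.

Let $\sigma$ be a state that is not aligned, and put $y_g=2^{\sigma(g)}$. Insert the limits from part (ii) into \eqref{energy}. A pair of sites in different families contributes $v_gv_hy_gy_h/(X_g-X_h)^2$. A pair in the same family contributes
\[
\frac{v_gv_h}{(X_g-X_h)^2}\Big(y_gy_h-\tfrac12y_g^2-\tfrac12y_h^2\Big).
\]
So $\eps^{-2}E(\sigma)\to L(\sigma)$, which is positive by Proposition~\ref{first}(iii). There are finitely many states. Hence, for small $\eps$, the states of minimal energy are exactly the $q^m$ aligned ones. By Proposition~\ref{reduce}, they give an arrangement of smallest minors.

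Finally, take two aligned states $\sigma,\sigma'$ that differ on the first family only. Each of its $p\geq8$ sites contributes one block to $I(\sigma)\setminus I(\sigma')$ and one block to $I(\sigma')\setminus I(\sigma)$. The sites occupy disjoint intervals, so this pair has more than two runs. Thus the arrangement is not weakly separated.
\end{proof}

\begin{corollary}
Both assertions of Conjecture~\ref{conj:size} are false. Moreover, for all large $K$, there is an arrangement of smallest minors in $\Gr^+(K,2K)$ with at least $K^{\frac1{13}\sqrt{\log_2K}}$ elements.
\end{corollary}

\begin{proof}
In Theorem~\ref{main} we have $k\le2Gq$ and $n=qk\le2Gq^2$.

Take $m=4$, so that $G=64$, and take $q=2^{70}$. Then $k(n-k)+1\le qk^2\le2^{224}$, while the arrangement has $2^{280}$ elements. This refutes the first assertion.

Take $m=6$ and $q=G2^G$. Then $k\le q^3-1$ and $n-k\le q^3+1$. By Lemma~\ref{stretch}, we can stretch the arrangement into $\Gr^+(k',n')$ with $k'=q^3-1$ and $n'-k'=q^3+1$. It has $q^6=k'(n'-k')+1$ elements, and it is still not weakly separated. This refutes the second assertion.

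For large $K$, take $m=\lfloor\frac14\sqrt{\log_2K}\rfloor$ and $q=\lceil K^{1/3}\rceil$. Then $G\le\frac14\log_2K$, so $G2^G\le q$ and $n\le2Gq^2\le K$. By Lemma~\ref{stretch}, we can stretch the arrangement into $\Gr^+(K,2K)$. It has $q^m\ge K^{m/3}$ elements, and $m/3\ge\frac1{13}\sqrt{\log_2K}$ for large $K$.
\end{proof}

\begin{remark}
We have not tried to make the counterexamples small. We do not know the true growth of the largest arrangement in $\Gr^+(K,2K)$, or the least $k$ for which Conjecture~\ref{conj:size} fails. For $r\ge3$, Theorem~\ref{pairs} gives only a sufficient condition, and we leave open the classification of all $r$-interlaced pairs of smallest minors.
\end{remark}

\end{document}
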